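\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dist}{\mathrm{dist}}

\title{Short proofs for root finding in random nearest neighbor trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a random nearest neighbor tree, uniform points of the $d$-dimensional torus arrive one at a time, and each is joined to its closest predecessor. Brandenberger, Marcussen, Mossel and Sudan bounded the number of vertices that one must select from the unlabeled embedded tree in order to catch the root with probability $1-\e$. It is of order $\log(1/\e)/\log\log(1/\e)$ when $d=1$, and subpolynomial in $1/\e$ for each fixed $d\geq 2$.

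We give short, self-contained proofs of both of their theorems. On the circle, it is enough to return the uncovered vertices around the midpoint of the arc that the tree covers. For $d\geq 2$, it is enough to delete the edges shorter than $\e$ and search around the long edges. This uses only edge lengths, and not the embedding. Both lower bounds follow, with constants independent of $d$, from the fact that Prim's algorithm builds the same tree from every starting point.
\end{abstract}

\maketitle

\section{Introduction}

How much does a snapshot of a growing network reveal about where the growth began? This is the basic question of \textit{network archaeology}. Bubeck, Devroye and Lugosi \cite{BDL} showed that, in uniform and preferential attachment trees, the first vertex can be located within a set whose size does not grow with the tree. Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS} proved results of this kind for a geometric model, the random nearest neighbor tree. The purpose of this note is to prove their two main theorems more simply.

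\subsection*{Random nearest neighbor model}
Let $x_1,x_2,\dots$ be independent uniform points of the torus $\T^d=\R^d/\Z^d$, and let $\dist$ be the Euclidean distance on $\T^d$. For $t\geq 2$, the \textit{parent} of $x_t$ is the point of $\{x_1,\dots,x_{t-1}\}$ nearest to it. Joining each of $x_2,\dots,x_n$ to its parent gives the \textit{$d$-NN tree} $T_n$, whose \textit{root} is $x_1$. Almost surely, all distances between pairs of points are positive and distinct, and we assume this throughout.

\subsection*{Network archaeology and root finding}
The observer sees the tree $T_n^\circ$ obtained from $T_n$ by erasing the arrival times. We use the terminology of \cite{BMMS}.

\begin{defn}
An \textit{embedded} algorithm sees the edges of $T_n^\circ$ and the positions of its vertices. A \textit{metric} algorithm sees only the edges and their lengths. Either kind outputs a set $H(\e,n)$ of vertices, called the \textit{confidence set}. It is a \textit{root finding algorithm with error $\e$ and size $K$} if $|H(\e,n)|\leq K$ for all $n$, and
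\[
\liminf_{n\to\infty}\P\{x_1\in H(\e,n)\}\geq 1-\e .
\]
\end{defn}

Write $L=\log(1/\e)$. The first theorem determines the optimal size on the circle up to a constant factor: it is $\Theta(L/\log L)$.

\begin{thm}\label{thm:1d}
Let $d=1$ and let $\e>0$ be sufficiently small. There is an embedded algorithm that, for every $n$, runs in time $O(n^2+L)$, finds the root with probability at least $1-\e$, and satisfies
\[
|H(\e,n)|\log|H(\e,n)|\leq 3L .
\]
Conversely, every embedded root finding algorithm with error $\e$ and size $K$ has $K\log K>L/2$.
\end{thm}

The second theorem treats the remaining dimensions.

\begin{thm}\label{thm:hd}
Fix $d\geq 2$ and let $\e>0$ be sufficiently small. There is a metric (hence also embedded) algorithm that, for every $n$, runs in time $O(n^2)$, finds the root with probability at least $1-\e$, and satisfies
\[
|H(\e,n)|\leq \exp\Big((d+2)\sqrt{L\log L}\Big)\leq \exp\Big(\frac{L}{\log L}+d\log L\Big).
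\]
Conversely, every embedded root finding algorithm with error $\e$ and size $K$ has $K\log(Kd^{-1/d})>L/4$.
\end{thm}

These statements contain the two main theorems of \cite{BMMS}, including the running times. For $d\geq2$, that paper obtains the rightmost bound by an embedded algorithm, and its lower bound has $cL/d$ in place of $L/4$. Its bound for metric algorithms is $2^d/\e$. Here, as there, how small $\e$ must be for the upper bound depends on $d$.

\subsection{Challenges and proof ideas}
The algorithms of \cite{BMMS} combine two ideas in every dimension. The first is that the root is likely to lie a few steps from a long edge. Since degrees grow with $n$, one cannot return everything that lies a few steps from such an edge. The second idea is therefore to discard certain ``covered'' vertices, which the geometry rules out as roots. We show that each upper bound needs only one of the two ideas, and that the lower bounds need no geometric construction.

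\textit{In dimension one, long edges are not needed.} The uncovered edges form a path, which grows outward from the root along the circle. Once the path covers more than half of the circle, it contains the midpoint of every later version of itself. So we search around the midpoint, and the error probability is bounded by a multiple of the volume of a simplex. This one estimate replaces the length threshold and the two separate tail bounds of \cite{BMMS}.

\textit{In higher dimensions, covering is not needed.} Degrees grow with $n$ only because of very short edges, and the first few edges are unlikely to be very short. So we delete all edges shorter than $\e$. The packing bound that counts the long edges then also shows that all degrees are $O_d(L)$, which is enough. This removes the forbidden regions, the orientation of subtrees and the bound on spherical codes used in \cite{BMMS}.

\textit{For the lower bounds, every point set is hard.} In \cite{BMMS}, one builds special families of paths, one for $d=1$ and another for $d\geq 2$, computes their probabilities, and compares the posterior probabilities of their vertices. We observe instead that, wherever the first $K+1$ points lie, each of them begins an arrival order that produces their minimum spanning tree. No algorithm of size $K$ can be right on all $K+1$ of these orders.

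\subsection{Related work}
The model goes back to Steele \cite{Steele}. Its edge lengths were studied by Penrose and Wade \cite{PW}, and its combinatorial structure by Lichev and Mitsche \cite{LM}, who asked about root finding. For uniform attachment, the optimal confidence set size is now known to be $\exp(\Theta(\sqrt L))$, by \cite{BDL} and the work of Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT}.

The closest earlier work is \cite{BMMS}. All comparisons are with its arXiv version, which contains the only earlier proofs of its theorems that we know. We take from it the uncovered path and the law of its growth (Lemma~\ref{lem:path}). We also take the idea of searching around long edges, with the estimate showing that some early edge is long. Packing arguments like Lemma~\ref{lem:packing} appear there, and are standard for online Steiner trees; see for instance \cite{AA}. Returning central vertices, and reducing a lower bound to the first $K+1$ vertices, are ideas found in \cite{BDL}. The spanning tree fact in Section~\ref{sec:lower} is classical \cite{Jarnik,Prim}. Everything that we use from these sources is proved below.

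\subsection{Notation}
Logarithms are natural unless a base is shown. Asymptotic notation in $\e$ refers to $\e\to0$ with $d$ fixed, and constants in $O_d(\cdot)$ may depend on $d$. For $t\geq2$, let
\[
\ell_t=\min_{s<t}\dist(x_s,x_t)
\]
be the length of the edge from $x_t$ to its parent. Running times count elementary operations on real numbers at unit cost.

\subsection{Organization}
Section~\ref{sec:lower} proves a lower bound on the error that holds in all dimensions. Theorem~\ref{thm:1d} is proved in Section~\ref{sec:1d}, and Theorem~\ref{thm:hd} in Section~\ref{sec:hd}. Section~\ref{sec:open} lists two questions.

\section{Warm-up: A lower bound in every dimension}\label{sec:lower}

Let $S$ be a finite set of points with distinct pairwise distances. \textit{Prim's algorithm} starts from a point $s\in S$ and repeatedly adds the shortest edge between the points reached so far and the rest of $S$. We need two of its properties.

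First, each new point is joined to the nearest point reached before it. So the output is the nearest neighbor tree for the order in which the points are reached.

Second, the output does not depend on $s$. To see this, fix a spanning tree $M$ of $S$ of minimum total length. Each edge $e$ chosen by the algorithm is the shortest edge across some partition of $S$ into two parts. If $e\notin M$, then the cycle in $M\cup\{e\}$ crosses that partition at another, longer edge, and exchanging this edge for $e$ shortens $M$. Hence every chosen edge lies in $M$, and the output is $M$.

\begin{lem}\label{lem:lower}
Let $d\geq1$ and $n>K$. An embedded algorithm, possibly randomized, that outputs at most $K$ vertices misses the root of $T_n$ with probability at least $1/(K+1)!$.
\end{lem}

\begin{proof}
Condition on the unordered set $S=\{x_1,\dots,x_{K+1}\}$, on the points $x_{K+2},\dots,x_n$, and on the random choices of the algorithm. The $(K+1)!$ arrival orders of $S$ remain equally likely, and the parents of $x_{K+2},\dots,x_n$ do not depend on which order occurs.

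For each $s\in S$, consider the order in which Prim's algorithm started from $s$ reaches the points of $S$. These $K+1$ orders have different roots. They all produce the same embedded tree $T_n^\circ$, and hence the same confidence set. This set has at most $K$ elements, so it misses the root for at least one of the orders.
\end{proof}

The bound does not depend on $n$, so a root finding algorithm with error $\e$ and size $K$ has $(K+1)!\geq 1/\e$. If $\e<1/6$, this forces $K\geq3$, and then $(K+1)!\leq (K+1)^K<K^{2K}$. Thus, for every $d$ and every $\e<1/6$,
\begin{equation}\label{eq:lower}
K\geq 3\qquad\text{and}\qquad K\log K>L/2 .
\end{equation}

\begin{rem}
The proof uses nothing about the torus. It applies to i.i.d.\ points in any metric space, provided that their pairwise distances are almost surely distinct.
\end{rem}

\section{Tight bounds in one dimension}\label{sec:1d}

\subsection{Structure of the 1-NN tree}
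Identify each edge with the shorter closed arc between its endpoints. An edge of $T_n$ is \textit{uncovered} if it is not contained in another edge of $T_n$. Let $P_n$ be the subgraph formed by the root and the uncovered edges.

\begin{lem}\label{lem:path}
The graph $P_n$ is a path, whose edges lie end to end along an arc of length less than $1$. Either $P_{n+1}=P_n$, or $P_{n+1}$ extends $P_n$ by one edge at one of its ends. Let $e_1,e_2,\dots$ be the edges added in this way, in order of arrival, and let $Y_i$ be the length of $e_i$. Given $Y_1,\dots,Y_{i-1}$, the length $Y_i$ is uniform on $[0,(1-Y_1-\dots-Y_{i-1})/2]$.
\end{lem}

\begin{proof}
We use induction on $n$, showing also that the arc $P_n$ contains all vertices and edges of $T_n$. Initially $P_1=\{x_1\}$. Call the open arc $\T^1\setminus P_n$ the \textit{gap}. The edge from $x_{n+1}$ to its parent contains no other old vertex, since that vertex would be nearer. In particular, it contains no old edge.

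If $x_{n+1}$ lands in an edge of $P_n$, then the new edge stays inside that edge, and $P_{n+1}=P_n$. If $x_{n+1}$ lands in the gap, then the new edge runs through the gap to its nearer end. It is then uncovered, and it extends the path.

Given the process up to the arrival of $e_{i-1}$ (of $x_1$, if $i=1$), the next point to land in the gap is uniform on the gap. The gap has length $1-Y_1-\dots-Y_{i-1}$, and $Y_i$ is the distance from this point to its nearer end. This gives the stated law.
\end{proof}

\subsection{Algorithm and bounds on the confidence set size}

\begin{alg}\label{alg:1d}
Let $k\geq1$ be an integer. If $n=1$, return the only vertex. Otherwise:

\smallskip
\noindent\textbf{Step 1: Find the middle edge.} Compute the path $P_n$ of uncovered edges. Let $e$ be an edge of $P_n$ that contains the midpoint of the arc $P_n$.

\smallskip
\noindent\textbf{Step 2: Search along the path.} Return the two endpoints of $e$ and the next $k-1$ vertices of $P_n$ in each direction, or as many of them as exist.
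\end{alg}

\begin{lem}\label{lem:1d}
For all $n,k\geq1$, Algorithm~\ref{alg:1d} misses the root with probability at most $2^k/k!$. It returns at most $2k$ vertices and runs in time $O(n^2)$.
\end{lem}

\begin{proof}
\textsc{Correctness.} The edges $e_1,\dots,e_k$ form a path that contains the root. If $e$ is one of them, then the root is at most $k-1$ steps from an endpoint of $e$, and it is returned. If not, then $e$ arrived after all of them, so they form a subpath of $P_n$ lying on one side of $e$. This subpath lies on one side of the midpoint, and therefore $Y_1+\dots+Y_k\leq 1/2$.

The simplex $\{y\in[0,\infty)^k: y_1+\dots+y_k\leq 1/2\}$ has volume $2^{-k}/k!$. By Lemma~\ref{lem:path}, the density of $(Y_1,\dots,Y_k)$ on this simplex is at most $\prod_{i=1}^k 2/(1-y_1-\dots-y_{i-1})\leq 4^k$. Hence the error probability is at most
\[
\P\{Y_1+\dots+Y_k\leq 1/2\}\leq 4^k\cdot\frac{2^{-k}}{k!}=\frac{2^k}{k!}.
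\]

\textsc{Confidence set size and runtime.} The output has at most $2+2(k-1)=2k$ vertices. Comparing all pairs of edges finds $P_n$ in time $O(n^2)$, and the rest takes time $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Run Algorithm~\ref{alg:1d} with the least $k$ such that $2^k/k!\leq\e$. Since $\log(k!/2^k)\sim k\log k$, this $k$ satisfies $k\log k=(1+o(1))L$. So $2k\log(2k)\leq 3L$ for small $\e$, and $k$ is found in $O(k)=O(L)$ steps. The lower bound is \eqref{eq:lower}.
\end{proof}

\section{Metric root finding in higher dimensions}\label{sec:hd}

\subsection{Structural information}
One deterministic bound controls both the number of long edges and the degrees.

\begin{lem}\label{lem:packing}
Let $x\in\T^d$ and $0<r\leq R$. At most $(3R/r)^d$ vertices $x_t$ satisfy both $\dist(x,x_t)\leq R$ and $\ell_t\geq r$.
\end{lem}

\begin{proof}
Any two such vertices are at distance at least $r$, because the later one is at distance at least $r$ from all of its predecessors. Lift $x$ to $\R^d$, and lift each of these vertices to a point within distance $R$ of it. Lifting does not decrease distances. So the open balls of radius $r/2$ around the lifted vertices are disjoint, and they lie in a ball of radius $3R/2$. Comparing volumes gives the bound.
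\end{proof}

\subsection{Algorithm and bounds on the confidence set size}

\begin{alg}\label{alg:hd}
Let $k=\big\lceil\sqrt{L/\log L}\,\big\rceil$, and call an edge \textit{long} if its length is at least $\e^{1/k}$. If $n\leq k$, return all vertices. Otherwise:

\smallskip
\noindent\textbf{Step 1: Delete the very short edges.} Remove every edge of length less than $\e$.

\smallskip
\noindent\textbf{Step 2: Search around the long edges.} Return all vertices that, in the remaining forest, are at most $k$ steps from an endpoint of a long edge.
\end{alg}

\begin{lem}\label{lem:hd}
Fix $d\geq2$. For all sufficiently small $\e$ and all $n$, Algorithm~\ref{alg:hd} misses the root with probability at most $\e$. It returns at most $\exp\big((d+2)\sqrt{L\log L}\big)$ vertices and runs in time $O(n^2)$.
\end{lem}

\begin{proof}
The case $n\leq k$ is immediate, so let $n>k$.

\textsc{Correctness.} The subtree $T_{k+1}$ contains the root and has $k$ edges. So the root is returned if none of these edges is deleted and at least one of them is long. A ball of radius $r$ in $\T^d$ has volume at most $4r^2$, since each of the first two coordinates is confined to an arc of length at most $2r$. Thus
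\[
\P\{\ell_t<r\mid x_1,\dots,x_{t-1}\}\leq 4kr^2\qquad\text{for } 2\leq t\leq k+1 .
\]
Take $r=\e$ and sum over $t$ to bound the probability that one of the $k$ edges is deleted. Take $r=\e^{1/k}$ and multiply over $t$ to bound the probability that none is long. This gives
\[
\P\{x_1\notin H(\e,n)\}\leq 4k^2\e^2+(4k)^k\e^2 ,
\]
which is at most $\e$ for small $\e$, because $k\log(4k)=o(L)$.

\textsc{Confidence set size.} All distances in $\T^d$ are less than $\sqrt d$. By Lemma~\ref{lem:packing} with $R=\sqrt d$ and $r=\e^{1/k}$, there are at most $(3\sqrt d)^d\e^{-d/k}$ long edges. By the same lemma with $R=2r$, a vertex has at most $6^d$ children at distance in $[r,2r]$. Summing over $r=\e,2\e,4\e,\dots$ and counting the parent, we see that after Step~1 every degree is at most
\[
D=1+6^d\big\lceil\log_2(\sqrt d/\e)\big\rceil=O_d(L).
\]
Each of the $k$ steps of the search multiplies the number of vertices reached by at most $D+1$. Therefore
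\[
|H(\e,n)|\leq 2(3\sqrt d)^d\,\e^{-d/k}(D+1)^k\leq\exp\Big(\frac{dL}{k}+k\log L+O_d(k)\Big).
\]
By the choice of $k$, the exponent is $(d+1+o(1))\sqrt{L\log L}$.

\textsc{Runtime.} Reading the adjacency matrix takes time $O(n^2)$. Step~1 is one pass over the edges, and Step~2 is one breadth-first search started from all endpoints of long edges at once. Each takes time $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
The upper bound follows from Lemma~\ref{lem:hd}, since $\sqrt{L\log L}=o(L/\log L)$. For the lower bound, \eqref{eq:lower} gives $d^{1/d}\leq e^{1/e}<\sqrt3\leq\sqrt K$, and so
\[
K\log(Kd^{-1/d})\geq \tfrac12K\log K>L/4 .\qedhere
\]
\end{proof}

\begin{rem}
The advantages of Algorithm~\ref{alg:hd} are its simplicity and its weaker input, rather than its size bound. The estimates of \cite[Section~5.2]{BMMS}, applied with search radius $k=\lceil\sqrt L\,\rceil$ and length threshold $\e^{1/k}$, would give size $\exp(O_d(\sqrt L))$ for the embedded algorithm of that paper.
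\end{rem}

\section{Conclusion and open questions}\label{sec:open}

The two theorems rest on three elementary facts: the volume of a simplex, a packing bound, and the independence of Prim's tree from its starting point. For $d\geq2$, the upper and lower bounds remain far apart, and our arguments do not settle the following question from \cite{BMMS}.

\medskip
\noindent\textbf{Question 1.} For fixed $d\geq2$, can an efficient embedded algorithm achieve size $L^d$?
\medskip

Algorithm~\ref{alg:hd} never looks at the positions of the vertices, whereas Algorithm~\ref{alg:1d} uses them to find the uncovered path.

\medskip
\noindent\textbf{Question 2.} For $d=1$, can a metric algorithm achieve size $O(L/\log L)$?

\end{document}
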